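\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Xm}{\mathcal{X}}
\newcommand{\Um}{\mathcal{U}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Isospectral Sets and Knotted Vortex Filaments]{Isospectral Sets and the Instability of Knotted Vortex Filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic smooth closed solution of the vortex filament equation is dense, up to rigid motions, in the set of all closed curves with the same spectrum. The main step is a period-preserving deformation of a hyperelliptic curve and a differential which removes all resonances. It follows that a generic filament crosses itself unless its knot type is strongly invertible, and that no non-trivial knot close to a multiply covered curve is stable. In particular the small-amplitude cable knots of Calini and Ivey come untied after arbitrarily small perturbations.
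\end{abstract}
\maketitle

We determine the long-time behaviour of generic closed solutions of the vortex filament equation
\begin{equation}\label{eq:vfe}
\partial_t\gamma=\gamma'\times\gamma'',
\end{equation}
where $\gamma$ is a smooth curve in $\R^3$ and the prime denotes differentiation by arc length. The flow preserves the spectral curve of $\gamma$. We show that for a generic filament there is no other constraint: up to rigid motions, it comes arbitrarily close in the $C^\infty$ topology to every closed curve with the same spectrum (Theorem~\ref{th:main}). The filament is not assumed to be of finite type or to lie near a special solution.

The motivation is Kelvin's question whether knotted vortices can be stable \cite{Kelvin}. Equation~\eqref{eq:vfe} does not prevent a curve from passing through itself, but some knotted solutions never do so. Kida \cite{Kida} found torus knots which move rigidly. Grinevich and Schmidt \cite{GS95,GS97} characterised the spectral curves of closed filaments and introduced period-preserving deformations of them. Calini and Ivey \cite{CI07} applied these deformations to multiply covered circles. They obtained iterated cables whose knot type is constant in time, and proposed the spectrum as a tool for classifying knots near such circles. The linear stability of special solutions is studied in \cite{CI11,CKL}. Linear instability does not by itself imply a change of knot type, and we know of no earlier result on the topology of generic solutions.

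We call a curve \emph{stably embedded} if all nearby curves remain embedded for all $t\ge0$. The density theorem has the following consequences.
\begin{enumerate}
\item On an open dense set of curves, the spectrum decides whether the filament ever crosses itself (Corollary~\ref{co:dichotomy}).
\item The knot type of a stably embedded curve is strongly invertible (Theorem~\ref{th:invertible}). This excludes the knot $8_{17}$, Trotter's pretzel knots \cite{Trotter} and the great majority of tabulated knots \cite{HTW}.
\item No non-trivial knot close to a multiply covered curve is stably embedded. Near a multiply covered circle, an open dense set of filaments evolves into unknots (Theorem~\ref{th:cables}).
\end{enumerate}
The round circle is stably embedded. We expect that no non-trivial knot is, but we have not proved this in the cases left open by (2) and (3).

The proof approximates an arbitrary closed curve by one whose whole isospectral set, modulo rotations, is a single non-resonant torus. Closed curves of finite type were shown to be dense by Grinevich \cite{Grinevich}, and in the $W^{2,2}$ topology by Klein and Kilian \cite{KK}. We include a proof for the $C^\infty$ topology, which uses the Lyapunov--Schmidt method of \cite{DM,Poeschel}. For the KdV equation, non-degeneracy of the frequencies goes back to Krichever, see \cite{BK}. In our situation the closing conditions must be preserved, and we have no control over the common zeros of the two differentials which govern the frequencies in space and in time. We avoid this difficulty by passing to a nodal spectral curve and opening its nodes, using the patching construction of Carberry and Schmidt \cite{CS}. A persistent resonance then imposes one condition at each node, and sufficiently many nodes rule it out.

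Section~\ref{sec:spectra} introduces the spectrum and shows that generically its non-real points are simple. Section~\ref{sec:finite} approximates closed curves by curves of finite type, and Section~\ref{sec:tori} describes their isospectral sets. The resonances are removed in Section~\ref{sec:nodes}. The main theorem follows in Section~\ref{sec:density}, and Section~\ref{sec:knots} applies it to knots.

\section{Closed curves and their spectra}\label{sec:spectra}
In this section we fix notation, collect the standard facts which we need, and single out an open dense set of curves with simple spectral properties.

We identify $\R^3$ with the imaginary quaternions, and the complexified quaternions with the complex $2\times2$ matrices. The products $\langle\cdot,\cdot\rangle$ and $\times$ are extended complex bilinearly. Let $\Cm$ be the space of smooth unit speed curves $\gamma:\R/2\pi\Z\to\R^3$ up to translation, with the $C^\infty$ topology. It is completely metrisable. We write $T=\gamma'$. The group $G=SO(3)\times\R/2\pi\Z$ acts on $\Cm$ by rotations and shifts of the parameter.

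For $\lambda\in\C$ let $F(s,\lambda)$ solve $F'=\frac\lambda2FT$ with $F(0,\lambda)=1$. We split the monodromy into its scalar and trace-free parts,
\[M(s,\lambda)=F(s,\lambda)^{-1}F(s+2\pi,\lambda)=\Delta(\lambda)+m(s,\lambda).\]
Both parts are entire in $\lambda$ and real for real $\lambda$, and
\begin{equation}\label{eq:m}
m'=\lambda\,m\times T,\qquad 1-\Delta^2=\langle m,m\rangle.
\end{equation}
For periodic $T$ we have $M=1+\frac\lambda2\oint T\,ds+O(\lambda^2)$, so the curve closes exactly when $M=1+O(\lambda^2)$. In that case
\begin{equation}\label{eq:area}
m=\frac{\lambda^2}4\oint\gamma\times\gamma'\,ds+O(\lambda^3),\qquad\Delta=1+O(\lambda^4).
\end{equation}

\begin{definition}
The \emph{isospectral set} $\Iso(\gamma)$ consists of all curves in $\Cm$ which have the same discriminant $\Delta$ as $\gamma$.
\end{definition}

Choose a periodic map $g$ into $SU(2)$ with $T=g\,\mathrm{diag}(i,-i)\,g^{-1}$, such that $g^{-1}g'$ has constant diagonal part. Then $\Psi=Fg$ solves
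\begin{equation}\label{eq:zs}
\Psi'=\frac12\Psi\begin{pmatrix}i\mu&q\\-\bar q&-i\mu\end{pmatrix},\qquad\mu=\lambda+\theta,
\end{equation}
with a real constant $\theta$ and a periodic function $q$. This is Hasimoto's transformation \cite{Hasimoto}, which relates \eqref{eq:vfe} to the focusing non-linear Schr\"odinger (NLS) equation. By changing $g$ we may add any even integer to $\theta$. The following facts are standard, see \cite{JS} for (a) and \cite{FT,GS97,Zhidkov} for the spectral statements.
\begin{itemize}
\item[{\bf(a)}] Equation~\eqref{eq:vfe} defines a continuous flow $\Phi_t$, $t\in\R$, on $\Cm$. It commutes with $G$ and preserves $\Delta$.
\item[{\bf(b)}] Uniformly for bounded $\theta$ and for $q$ in bounded subsets of the Sobolev space $H^1$,
\begin{equation}\label{eq:asymptotics}
M(s,\lambda)=\cos\pi\mu+T(s)\sin\pi\mu+O\big(|\lambda|^{-1}e^{\pi|\im\lambda|}\big).
\end{equation}
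\item[{\bf(c)}] The conserved integrals of the NLS equation are determined by $\Delta$ and $\theta$. Each Sobolev norm of $q$ is bounded in terms of finitely many of them.
\end{itemize}

\begin{lemma}\label{le:usc}
The set $\Iso(\gamma)$ is compact. Any neighbourhood of it contains $\Iso(\tilde\gamma)$ for all $\tilde\gamma$ sufficiently close to $\gamma$.
\end{lemma}
\begin{proof}
Let $\gamma_j\to\gamma$ and $\hat\gamma_j\in\Iso(\gamma_j)$. Choose convergent data $(q_j,\theta_j)$ for $\gamma_j$. By \eqref{eq:asymptotics} the discriminant determines $\theta$ modulo $2$, so we may use the same $\theta_j$ for $\hat\gamma_j$. By (c) the curves $\hat\gamma_j$ are bounded in every Sobolev norm. Hence a subsequence converges in $\Cm$, and its limit lies in $\Iso(\gamma)$.
\end{proof}

\begin{definition}
A curve is \emph{regular} if $1-\Delta^2$ has a root of order exactly four at $0$, its other real roots have order two, and its non-real roots are simple.
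\end{definition}

The next lemma is an analogue for closed curves of a theorem of Kappeler, Lohrmann and Topalov \cite{KLT}. We call $\gamma$ \emph{non-analytic} if it is not real analytic on $(0,2\pi)$. Such curves are dense in $\Cm$.

\begin{lemma}\label{le:regular}
The regular curves form an open dense subset of $\Cm$.
\end{lemma}
\begin{proof}
By \eqref{eq:m} the real roots of $1-\Delta^2$ have even order. So if a disc centred on $\R$ contains exactly two roots, they form a real double root or a pair of simple conjugate roots. By \eqref{eq:asymptotics} and Rouch\'e's Theorem there is a disc $D$, which can be kept fixed on a neighbourhood of $\gamma$, outside which the roots lie in pairs in the discs $|\mu-k|<\frac14$, $k\in\Z$. Applying Rouch\'e's Theorem also to the finitely many roots in $D$, and using \eqref{eq:area}, we see that regularity is an open condition.

Now let $\gamma$ be non-analytic and $\lambda\ne0$. A variation $\delta T\perp T$ gives $\delta M\,M^{-1}=\frac\lambda2\int_0^{2\pi}F\,\delta T\,F^{-1}ds$ at $s=0$. We claim that
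\[\delta T\mapsto\Big(\delta M\,M^{-1},\oint\delta T\,ds\Big)\]
maps onto $\R^3\oplus\R^3$ if $\lambda$ is real, and onto $\C^3\oplus\R^3$ otherwise. An element of the annihilator of the image is a pair consisting of $e\in\R^3$ and a solution of $w'=\lambda\,w\times T$, real if $\lambda$ is real, such that $\re w+e=fT$ for some function $f$. Differentiating and pairing with $T$ shows that $f$ is constant. If $f\ne0$, then $w$ solves an autonomous polynomial equation and $T$ is analytic. Hence $f=0$, and so $\re(\lambda w)\times T=0$. The same argument applied to $\lambda w$ gives $\re(\lambda w)=0$. Therefore $w$ is constant and $w\times T=0$. As $\gamma$ is closed, this forces $w=0$ and $e=0$, which proves the claim.

Given finitely many points $\lambda\neq0$, we can therefore embed $\gamma$ in a finite-dimensional family in $\Cm$ on which $M(0,\lambda)$ is a submersion for each of them. The target is $SU(2)$ for real $\lambda$ and $SL(2,\C)$ otherwise.

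We perturb a given curve in three steps, making it non-analytic before each one. The result of each step survives further small perturbations. First we arrange that $\oint\gamma\times\gamma'\,ds\ne0$, so that the root at $0$ has order four. Next we remove the other real roots in $D$. This is possible since at such a root $M=\pm1$, which is a condition of codimension three, while $\lambda$ provides only one parameter. Finally we consider the non-real roots in $D$. There $M=\pm1$ has real codimension six and is avoided by almost every member of the family. The trace is a submersion on $SL(2,\C)\setminus\{\pm1\}$. So by Sard's Theorem these roots are simple for almost every nearby member of the family.
\end{proof}

\section{Approximation by curves of finite type}\label{sec:finite}
Our aim in this section is to close all but finitely many spectral gaps while keeping the curve closed.

\begin{definition}
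A curve is of \emph{finite type} if $m(s,\lambda)=h(\lambda)\xi(s,\lambda)$, where $h$ is entire and $\xi$ is a polynomial in $\lambda$ with coefficients in $\R^3$ and highest coefficient $T(s)$.
\end{definition}

\begin{theorem}\label{th:finite}
The curves of finite type are dense in $\Cm$.
\end{theorem}
\begin{proof}
Fix $r\ge1$ and a non-analytic curve $\gamma$ with data $(q^0,\theta)$. It suffices to approximate $q^0$ in $H^r$ by potentials of closed curves of finite type with the same $\theta$. Let $\mathcal B\subset H^r$ be an open ball about $0$ which contains $q^0$. We establish three claims.
\begin{itemize}
\item[\emph{Claim 1.}] For large $N$ there are continuous maps $Q_N:\mathcal B\to H^r$ which converge to the inclusion uniformly on compact sets and have the following property. For each $|k|>N$, the monodromy of \eqref{eq:zs} with potential $Q_N(q)$ equals $\pm1$ at a real point $\mu_k=k+O(1/k)$.
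\item[\emph{Claim 2.}] Some of the potentials $Q_N(q)$, arbitrarily close to $q^0$, define closed curves.
\item[\emph{Claim 3.}] These curves are smooth and of finite type.
\end{itemize}

\emph{Proof of Claim 1.} Put $\mu=k+z$ with $|z|\le1$, and $q_k=qe^{iks}$. The row vector $(e^{iks/2}u,e^{-iks/2}v)$ solves \eqref{eq:zs} if
\begin{equation}\label{eq:uv}
2u'=izu-\overline{q_k}v,\qquad 2v'=-izv+q_ku.
\end{equation}
Write $[f]$ for the mean of a periodic function, and let $R_zf=(2\partial_s+iz)^{-1}(f-[f])$, taken with mean zero. For periodic $u,v$ with $[u]=1$ and $[v]=0$, the system \eqref{eq:uv} is equivalent to
\begin{equation}\label{eq:ls}
v=R_z(q_ku),\quad u=1-R_{-z}(\overline{q_k}v),\quad iz=[\overline{q_k}v],\quad[q_ku]=0.
\end{equation}
Since $(1+|j|)|j+k|\ge|k|$ for all integers $j\ne-k$, the Fourier multiplier $e^{-iks}R_ze^{iks}:H^r\to H^{r-1}$ has norm $O(1/k)$. Moreover $R_{-z}:H^{r-1}\to H^r$ is bounded. Hence for large $|k|$ the first two equations of \eqref{eq:ls} have a unique solution, holomorphic in $z$, and
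\[\|u-1\|_{H^r}+\|v\|_{L^2}=O(1/k).\]
By Rouch\'e's Theorem the third equation then determines $z=z_k=O(1/k)$. Let $b_k(q)$ be the resulting value of $[q_ku]$. The difference $b_k(q)-[q_k]$ is a Fourier coefficient of $q(u-1)$, so it is $O(|k|^{-r-1})$.

These estimates are uniform on balls in $H^r$. They persist, and all quantities become holomorphic, if $\bar q$ is replaced by an independent variable. Cauchy's inequality therefore gives the same bound for the derivative of $b_k(q)-[q_k]$. Thus
\[\Theta_N(q)=q+\sum_{|k|>N}\big(b_k(q)-[q_k]\big)e^{-iks}\]
tends to the identity in the $C^1$ norm on $2\mathcal B$. Let $\Pi_N$ be the projection onto the Fourier modes $|k|\le N$ and put $Q_N=\Theta_N^{-1}\circ\Pi_N$. Then $b_k(Q_N(q))=0$ for $|k|>N$, so for this potential \eqref{eq:uv} has a periodic solution with $z=z_k$. Integrating
\[(|u|^2+|v|^2)'=-\im z\,(|u|^2-|v|^2)\]
over a period shows that $z_k$ is real. The monodromy at $\mu_k=k+z_k$ then lies in $SU(2)$ and has the eigenvalue $(-1)^k$, so it is scalar.

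\emph{Proof of Claim 2.} For fixed $\theta$, each potential $q$ defines a framed curve on $[0,2\pi]$. Let $E(q)\in SU(2)\ltimes\R^3$ be the motion which carries its initial point and frame to its final ones. Then $E(q^0)=1$, and the curve is closed whenever $E(q)=1$. A variation of $q$ at $s$ rotates the remainder of the curve about an arbitrary axis through $\gamma(s)$ normal to $T(s)$. So the annihilator of the image of $dE$ consists of the pairs $V,W\in\R^3$ with $W+V\times\gamma=fT$ for some function $f$. Again $f$ is constant, and it vanishes since $\gamma$ is non-analytic. Then $V\times T=0$, and so $V=W=0$.

Hence there are arbitrarily small closed six-dimensional discs centred at $q^0$ on which $E$ is a diffeomorphism onto a neighbourhood of $1$. For large $N$, the Brouwer degree shows that $E\circ Q_N$ takes the value $1$ on such a disc.

\emph{Proof of Claim 3.} The function $m$ vanishes at the points $\mu=\mu_k$, so it is divisible by $h=\prod_{k>N}(\mu_k-\mu)(\mu-\mu_{-k})/k^2$. Since $\mu_k-k=O(1/k)$, comparison with the product formula for the sine gives
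\[h=c\,\mu^{-2N-1}\sin\pi\mu\,(1+o(1)),\qquad c\ne0,\]
on the circles $|\mu|\in\frac12+\mathbb N$. By \eqref{eq:asymptotics}, $\xi=c\,m/h$ is a polynomial of degree $2N+1$ with highest coefficient $T$. By \eqref{eq:m} its coefficients solve an autonomous polynomial equation, so $T$ is smooth.
\end{proof}

\section{Isospectral sets of pairs $(X,dp)$}\label{sec:tori}
We now describe the isospectral set of a regular curve of finite type in terms of a hyperelliptic curve and a differential. The material is essentially known \cite{Previato,GS97}. We need to be sure that the description covers \emph{all} isospectral curves, and we need certain symmetric points of the isospectral set.

\begin{definition}\label{def:data}
Let $a$ be a monic real polynomial of degree $2n\ge2$ whose roots are simple and non-real. Let $X$ be the compact curve $\nu^2=a(\lambda)$, with hyperelliptic involution $\sigma$ and with the points $\infty_\pm$ at which $\nu\sim\pm\lambda^n$. We call $(X,dp)$ \emph{spectral data} if $p$ is a multivalued holomorphic function on $X\setminus\{\infty_\pm\}$ satisfying the following conditions:
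\begin{itemize}
\item[{\bf(a)}] {\bf Periods:} $e^{ip}$ is single-valued and $\sigma^\ast e^{ip}=e^{-ip}$.
\item[{\bf(b)}] {\bf Poles:} $p-\pi\lambda$ extends holomorphically to $\infty_+$.
\item[{\bf(c)}] {\bf Closing:} $e^{ip}=1+O(\lambda^2)$ at the points over $\lambda=0$.
\end{itemize}
\end{definition}

For any monic real polynomial $a$ of degree $2n$, the set
\[I(a)=\big\{\xi=\xi_0+\lambda\xi_1+\dots+\lambda^n\xi_n\mid\xi_j\in\R^3,\ \langle\xi,\xi\rangle=a\big\}\]
is compact. Let $(\cdot)_+$ select the strictly positive powers of $\lambda$. The vector fields
\[V_k(\xi)=\xi\times(\lambda^{k-n}\xi)_+,\qquad k\ge1,\]
preserve the sets $I(a)$ and commute with each other and with $SO(3)$. Along an orbit of $V_1$ we have $\xi'=\lambda\,\xi\times T$ with $T=\xi_n$, so each $\xi\in I(a)$ defines a unit speed curve. Comparing coefficients gives $\xi_{n-1}=T\times T'+cT$, where $c$ depends only on $a$. The derivative of $T$ along $V_2$ is
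\[\xi_{n-2}\times T=\xi_{n-1}'=T\times T''+cT'.\]
Thus $V_2-cV_1$ generates the vortex filament flow.

Now let $a$ be as in Definition~\ref{def:data}. Join the pairs of conjugate roots by $n$ disjoint arcs which are symmetric about $\R$. Let $A_1,\dots,A_n$ be loops around these arcs on the sheet containing $\infty_+$. Over $\mathbb Q$ they span the part of $H_1(X)$ which is fixed by $\eta(\lambda,\nu)=(\bar\lambda,-\bar\nu)$. We use the classical linearisation theorem \cite{Previato,Beauville} in the following form. The map which sends $\xi$ to its eigenline bundle takes $I(a)/SO(3)$ into the fixed point set of $\eta$ in $\mathrm{Pic}(X)$. It takes each $V_k$ to a constant vector field. The value of a holomorphic differential $w(\lambda)d\lambda/\nu$ on this field is a fixed non-zero multiple of the coefficient of $\lambda^{n-1-k}$ in $w$.

\begin{lemma}\label{le:torus}
The quotient $I(a)/SO(3)$ is a connected torus of dimension $n-1$, on which the flows of $V_1,\dots,V_{n-1}$ act transitively by translations. Some elements of $I(a)$ have coplanar coefficients.
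\end{lemma}
\begin{proof}
Since $a$ has simple roots, $\xi\in I(a)$ has no complex zeros and its coefficients are not collinear. We can therefore choose two coprime real linear combinations of its components, one of which has degree $n$. It follows that $\dot\xi\mapsto\langle\xi,\dot\xi\rangle$ maps onto the polynomials of degree at most $2n$. So $I(a)$ is a manifold of dimension $n+2$ with a free action of $SO(3)$. By the linearisation theorem $V_1,\dots,V_{n-1}$ are everywhere independent on the quotient. Each component of the quotient is therefore a torus and a single orbit.

The involution $\xi\mapsto-\xi$ reverses the fields $V_k$. Its fixed points in the quotient are the classes of those $\xi$ with coplanar coefficients. After a rotation such a $\xi$ has components $(\xi^1,\xi^2,0)$ and $\xi_n=(1,0,0)$. Then $\xi^1+i\xi^2$ is a monic polynomial which has one root from each conjugate pair of roots of $a$. All $2^n$ choices occur, and the remaining rotation identifies complementary choices. Hence there are exactly $2^{n-1}$ fixed points. A component which contains one fixed point contains $2^{n-1}$ of them. It remains to show that every component contains one.

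Consider a maximum of $|\xi_0\times\xi_1|^2$ on a component. The fields $V_k$ preserve $\xi_0\neq0$ and $\langle\xi_0,\xi_1\rangle$, and the derivative of $\xi_1$ along $V_k$ is $\xi_0\times\xi_{n-k+1}$. If the maximum were zero, then $\xi_1$ would be constant along the flows and all coefficients would be collinear. So at the maximum $\xi_0$ and $\xi_1$ span a plane. As $|\xi_1|^2$ is critical there, we have $\det(\xi_0,\xi_1,\xi_j)=0$ for all $j$.
\end{proof}

\begin{lemma}\label{le:closing}
If $(X,dp)$ are spectral data, then every $\xi\in I(a)$ defines a curve in $\Cm$ of finite type with $\Delta=\cos p$.
\end{lemma}
\begin{proof}
Along the orbit of $V_1$ we have $\xi(s)=F^{-1}\xi F$. Hence $B=F^{-1}\exp(\frac s2\lambda^{1-n}\xi)$ solves $B'=\frac12(\lambda^{1-n}\xi(s)-\lambda T)B$, so $B$ and $B^{-1}$ are bounded for $|\lambda|\ge1$ and $s\in[0,2\pi]$. By condition (a),
\[N=\cos p+\frac{\sin p}\nu\,\xi=\exp\Big(\frac p\nu\,\xi\Big)\]
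is an entire function of $\lambda$ with determinant one. By (b), $N^{-1}\exp(\pi\lambda^{1-n}\xi)$ is bounded near infinity. Therefore $N^{-1}F(2\pi,\cdot)$ is constant, and by (c) it equals $1$. Since $N$ commutes with $\xi$, the orbit has period $2\pi$. Since $N=1+O(\lambda^2)$, the curve closes.
\end{proof}

\begin{theorem}\label{th:iso}
A regular curve $\gamma$ of finite type has spectral data $(X,dp)$ with $\Delta=\cos p$, and $\Iso(\gamma)$ consists exactly of the curves defined by $I(a)$. In particular $\Iso(\gamma)$ is connected.
\end{theorem}
\begin{proof}
Write $m=h\xi$. By \eqref{eq:m} the zeros of $\xi$ do not depend on $s$, and we absorb the real ones into $h$. Put $a=\langle\xi,\xi\rangle$, so that
\begin{equation}\label{eq:ah}
1-\Delta^2=a\,h^2.
\end{equation}
The degree $n$ of $\xi$ is positive because $T$ is not constant. By regularity $a$ has simple non-real roots and $h$ has only real roots. Define $e^{ip}=\Delta+ih\nu$. Conditions (a) and (c) follow from \eqref{eq:ah} and \eqref{eq:area}. By \eqref{eq:asymptotics},
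\begin{equation}\label{eq:h}
\lambda^nh=\sin\pi\mu+O\big(|\lambda|^{-1}e^{\pi|\im\lambda|}\big).
\end{equation}
Applying \eqref{eq:asymptotics} and \eqref{eq:h} to $e^{ip}$ for $\im\lambda\le0$, and to $e^{-ip}$ for $\im\lambda\ge0$, we see that $e^{i(p-\pi\mu)}\to1$ at $\infty_+$. This gives (b). By Lemma~\ref{le:closing}, $I(a)$ defines curves in $\Iso(\gamma)$.

Conversely let $\tilde\gamma\in\Iso(\gamma)$. Then $|\tilde m|^2=ah^2$ on $\R$. As all roots of $h$ are real, $\tilde m/h$ is entire. By \eqref{eq:asymptotics} and \eqref{eq:h} it is a polynomial of degree $n$ with highest coefficient $\tilde T$. It is therefore an orbit of $V_1$ in $I(a)$ which defines $\tilde\gamma$.
\end{proof}

\section{Removing resonances by opening nodes}\label{sec:nodes}
In this section we deform the spectral data so that the vortex filament flow becomes dense on the isospectral torus.

\begin{definition}
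Spectral data $(X,dp)$ are \emph{resonant} if some non-zero holomorphic differential on $X$ vanishes to second order at $\infty_\pm$ and has integer periods over $A_1,\dots,A_n$. A curve in $\Cm$ is \emph{non-resonant} if it is regular and of finite type, and its spectral data are not resonant.
\end{definition}

\begin{lemma}\label{le:minimal}
If $\gamma$ is non-resonant, then every forward and every backward half-orbit of $\Phi$ in $\Iso(\gamma)$ is dense in $\Iso(\gamma)/G$.
\end{lemma}
\begin{proof}
The field $V_1$ generates a circle action on the torus $I(a)/SO(3)$, and $\Phi$ induces the linear flow of $V_2$ on the quotient torus. So it suffices to show that $V_1$ and $V_2$ generate a dense subgroup. The eigenline map is a finite covering from $I(a)/SO(3)$ onto a real torus in $\mathrm{Pic}(X)$ whose lattice consists of the cycles fixed by $\eta$. If the subgroup were not dense, then a non-zero integral functional on this lattice would annihilate $V_1$ and $V_2$. Such a functional is a holomorphic differential $w\,d\lambda/\nu$ with integer $A$-periods. It annihilates $V_1$ and $V_2$ exactly when $\deg w\le n-4$, that is when it vanishes to second order at $\infty_\pm$.
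\end{proof}

\begin{theorem}\label{th:nonresonant}
The non-resonant curves are dense in $\Cm$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:regular} and Theorem~\ref{th:finite} it suffices to approximate a regular curve $\gamma$ of finite type. Let $a$, $h$ and $(X,dp)$ be as in Theorem~\ref{th:iso}. Then $dp=b\,d\lambda/\nu$ with a polynomial $b$ of degree $n$.

The periods of $\lambda^jd\lambda/\nu$, $0\le j<n$, over $A_1,\dots,A_n$ form an invertible matrix. Indeed a linear combination without $A$-periods has no residues at $\infty_\pm$, so it is holomorphic and hence zero. We can therefore choose a differential $\Omega=c\,d\lambda/\nu$ without $A$-periods, where $c$ is monic of degree $n+1$. The rational function $\Omega/dp=c/b$ is not constant. By \eqref{eq:h} the function $h$ has infinitely many roots. We choose $2n$ non-zero roots $\beta_1,\dots,\beta_{2n}$ which lie outside the loops $A_j$ and are not critical points of $c/b$. They are real and simple. Put $P=\prod_j(\lambda-\beta_j)$. The theorem follows from Lemma~\ref{le:regular} and the following claims.
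\begin{itemize}
\item[\emph{Claim 1.}] There is a holomorphic family of polynomials $a_\tau$, defined for small $\tau\in\C^{2n}$, with $a_0=aP^2$. If all $\tau_j>0$, then $a_\tau$ belongs to spectral data $(X_\tau,dp)$.
\item[\emph{Claim 2.}] For almost all such $\tau$ these data are not resonant.
\item[\emph{Claim 3.}] Any sequence of such $\tau$ tending to $0$ has a subsequence along which suitable curves defined by $I(a_\tau)$ converge to $\gamma$.
\end{itemize}

\emph{Proof of Claim 1.} We smooth the nodes of $\nu^2=aP^2$ and leave the rest of the curve and the differential unchanged. This is a case of the patching construction of \cite[Theorem~2.6 and Section~6]{CS}, which we carry out on the $\lambda$-sphere.

Near $\beta_j$ choose a real coordinate $y_0$ with $\Delta=\pm\cos y_0$. We replace the disc $|y_0|<\delta$ by a disc with coordinate $y$, glued along $\delta/2<|y_0|<\delta$ by $y=y_0\sqrt{1-\tau_j/y_0^2}$. The function $\Delta$ extends over the new disc as
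\begin{equation}\label{eq:neck}
\pm\cos x,\qquad x^2=y^2+\tau_j.
\end{equation}
Doing this for all $j$ gives a holomorphic family of spheres, which is locally trivial. Let $\lambda$ now denote the global coordinate which vanishes at the old point $0$ and is asymptotic to the old coordinate at $\infty$. It depends holomorphically on $\tau$. Let $a_\tau$ be the monic polynomial whose roots are the old roots of $a$ and the points $y^2=-\tau_j$. The extended function $\Delta_\tau$ satisfies $1-\Delta_\tau^2=a_\tau h_\tau^2$, where $h_\tau$ is entire and continuous in $\tau$, with $h_0=h/P$.

For real $\tau$ the construction commutes with complex conjugation. So if all $\tau_j>0$, then $a_\tau$ is real with simple non-real roots. On $X_\tau:\nu^2=a_\tau$ we put $e^{ip}=\Delta_\tau+ih_\tau\nu$. Condition (a) of Definition~\ref{def:data} is clear. Conditions (b) and (c) hold because near $0$ and $\infty$ only the coordinate has changed. Over the $j$-th disc $X_\tau$ is the neck $x^2=y^2+\tau_j$, and $dp=dx$ for a suitable sign of $x$. Outside the necks $(X_\tau,dp)$ is independent of $\tau$.

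\emph{Proof of Claim 2.} The $A$-cycles of $X_\tau$ are $A_1,\dots,A_n$ and the loops around the $2n$ necks. The periods of $\lambda^jd\lambda/\nu$, $0\le j<3n$, over these cycles are holomorphic in $\tau$. They form an invertible matrix at $\tau=0$, since there a numerator without periods around the $\beta_j$ is divisible by $P$. Hence $\Omega$ extends to a holomorphic family $\Omega_\tau=c_\tau d\lambda/\nu$ without $A$-periods, with $\deg c_\tau=3n+1$. Likewise each $\alpha\in\Z^{3n}$ is the vector of $A$-periods of a unique $\omega_\tau=w_\tau d\lambda/\nu$ with $\deg w_\tau<3n$, and this family is holomorphic. It gives a resonance when the three highest coefficients of $w_\tau$ vanish. This happens either on a null set of real $\tau$ or for all $\tau$. So it suffices to assume that it happens for all $\tau$ and to deduce $\alpha=0$.

Fix $j$. On the $j$-th neck we write
\[\omega_\tau=\varphi(y,\tau)\frac{dy}x,\qquad\Omega_\tau=\psi(y,\tau)\frac{dy}x,\]
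with $\varphi$ and $\psi$ holomorphic in $(y,\tau)$. At a point $\tau$ with positive entries we differentiate $\omega_\tau$ with respect to $\tau_j$, keeping fixed the complement of this neck and, on the neck, the function $x$. The derivative $\dot\omega$ is a meromorphic differential on $X_\tau$. It has no $A$-periods and vanishes to second order at $\infty_\pm$. Its only poles are the two points $y=0$ of the neck, where $x$ is not a local coordinate. As $\partial y/\partial\tau_j=-1/(2y)$ at fixed $x$, a local primitive $W$ of $\dot\omega$ has there the form
\[W=-\frac{\varphi(0,\tau)}{2xy}+O(1).\]
Both $\dot\omega$ and $\Omega_\tau$ are of the second kind and have no $A$-periods. By Riemann's bilinear relations the residues of $W\Omega_\tau$ sum to zero. At $\infty_\pm$ there is no residue, because $W$ is constant up to terms of third order and $\Omega_\tau$ has a triple pole without residue. Each of the two points $y=0$ contributes $-\varphi(0,\tau)\psi(0,\tau)/(2\tau_j)$. We conclude that one of the holomorphic functions $\varphi(0,\tau)$ and $\psi(0,\tau)$ vanishes identically.

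The period of $\omega_\tau$ around the neck is, up to sign,
\[2\pi i\Big(\varphi(0,\tau)-\frac{\tau_j}4\,\partial_y^2\varphi(0,\tau)+O(\tau_j^2)\Big),\]
and it is independent of $\tau$. So if $\varphi(0,\tau)\equiv0$, then also $\partial_y^2\varphi(0,0)=0$. At $\tau=0$ we have $\omega_0/dp=\varphi(y,0)/y$. In this case, therefore, $\omega_0/dp$ is holomorphic at $\beta_j$ and has a critical point there. In the same way $\psi(0,\tau)\equiv0$ would make $\beta_j$ a critical point of $\Omega/dp$, contrary to our choice.

Hence the first alternative holds for every $j$. It follows that $\omega_0$ is a holomorphic differential on $X$, and that $\omega_0/dp=w/b$ with $\deg w<n$ has $2n$ critical points. A non-constant rational function of degree at most $n$ has at most $2n-2$. So $w/b$ is constant, and it vanishes at infinity. Thus $\omega_0=0$ and $\alpha=0$.

\emph{Proof of Claim 3.} Let $\xi\in I(a)$ define $\gamma$, and choose any $\xi_\tau\in I(a_\tau)$. A subsequence converges to an element of $I(aP^2)$. Since the $\beta_j$ are real, the limit has the form $P\tilde\xi$ with $\tilde\xi\in I(a)$. By Lemma~\ref{le:torus} a rotation and the flows of $V_1,\dots,V_{n-1}$ carry $\tilde\xi$ to $\xi$. On $P\cdot I(a)$, the field $V_k$ for polynomials of degree $3n$ corresponds to $V_k$ plus a constant combination of $V_1,\dots,V_{k-1}$ on $I(a)$. So a rotation and flows of the fields of degree $3n$ carry $P\tilde\xi$ to $P\xi$. Applying the same transformation to $\xi_\tau$ gives elements of $I(a_\tau)$ which converge to $P\xi$. By Lemma~\ref{le:closing} they define curves in $\Cm$. These converge smoothly to $\gamma$, since they are obtained from orbits of the polynomial vector field $V_1$.
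\end{proof}

\section{Density of a generic filament in its isospectral set}\label{sec:density}
We can now prove the main result and derive a spectral criterion for self-crossing.

\begin{theorem}\label{th:main}
There is a dense $G_\delta$ subset of $\Cm$ whose elements $\gamma$ have the following property. For every $\tilde\gamma\in\Iso(\gamma)$ there are times $t_j\to\infty$ and elements $g_j\in G$ such that $g_j\Phi_{t_j}\gamma\to\tilde\gamma$ in the $C^\infty$ topology.
\end{theorem}
Conversely every such limit is isospectral to $\gamma$, so the theorem determines the limit set of a generic filament.
\begin{proof}
Fix a complete metric on $\Cm$. Let $\mathcal G_k$ be the set of those $\gamma$ for which $\Iso(\gamma)$ is covered by the open balls of radius $1/k$ about the curves $g\Phi_t\gamma$ with $g\in G$ and $t\ge k$. For $\gamma\in\mathcal G_k$, compactness shows that finitely many of these balls suffice, even with a slightly smaller radius. By Lemma~\ref{le:usc} and the continuity of the flow, $\mathcal G_k$ is open. By Lemma~\ref{le:minimal} and Theorem~\ref{th:nonresonant} it is dense. Baire's Theorem shows that $\bigcap_k\mathcal G_k$ is as required.
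\end{proof}

A double point $\gamma(s_1)=\gamma(s_2)$ is a \emph{transversal crossing} if $T(s_1)$, $T(s_2)$ and the difference of the velocities $\gamma'\times\gamma''$ at $s_1$ and $s_2$ are linearly independent. We define
\begin{align*}
\Xm&=\{\gamma\in\Cm\mid\Phi_t\gamma\text{ has a transversal crossing for some }t>0\},\\
\Sm&=\{\gamma\in\Cm\mid\text{all curves in }\Iso(\gamma)\text{ are embedded}\}.
\end{align*}

\begin{corollary}\label{co:dichotomy}
The sets $\Xm$ and $\Sm$ are open and disjoint, and their union is dense in $\Cm$. In particular $\Sm$ is a dense subset of the set of stably embedded curves.
\end{corollary}
\begin{proof}
The set $\Xm$ is open by the Implicit Function Theorem, and $\Sm$ is open by Lemma~\ref{le:usc}. Since the flow is isospectral, the curves in $\Sm$ are stably embedded and do not lie in $\Xm$.

Let $\Um$ be a non-empty open set disjoint from $\Xm$. Any double point can be turned into a transversal crossing by an arbitrarily small perturbation of the curve. So for $t>0$ the open set $\Phi_t\Um$ contains only embedded curves. Choose a non-resonant $\gamma\in\Um$. By Lemma~\ref{le:minimal} the backward orbit of any $\tilde\gamma\in\Iso(\gamma)$ meets $G\,\Um$ at a negative time. Hence $\tilde\gamma$ is embedded, and $\gamma\in\Sm$.
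\end{proof}

\begin{example}
By \eqref{eq:m} and \eqref{eq:area} the discriminant determines $|\oint\gamma\times\gamma'\,ds|$. By the isoperimetric inequality this quantity is maximal exactly for the once covered circles. So these form an isospectral set, and they belong to $\Sm$.
\end{example}

\section{Instability of knotted filaments}\label{sec:knots}
By Corollary~\ref{co:dichotomy}, questions of stability reduce to questions about the curves in an isospectral set. In this section we obtain two obstructions in this way, one from the symmetric points of the torus and one from Darboux transformations.

A knot is \emph{strongly invertible} if it is isotopic to a curve which a rotation through $\pi$ maps to itself with reversed orientation.

\begin{theorem}\label{th:invertible}
Every stably embedded curve is strongly invertible. If a knot type is not strongly invertible, then an open dense subset of the curves of this type cross themselves transversally in finite time.
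\end{theorem}
\begin{proof}
The knot type is locally constant on the embedded curves. By Corollary~\ref{co:dichotomy}, Lemma~\ref{le:regular} and Theorem~\ref{th:finite}, it therefore suffices to show that a regular curve $\gamma\in\Sm$ of finite type is strongly invertible. Its isospectral set is connected and consists of embedded curves, so they all have the knot type of $\gamma$.

By Lemma~\ref{le:torus} some $\xi\in I(a)$ has coplanar coefficients. Let $R$ be the rotation through $\pi$ about the normal of their plane, so that $-R\xi=\xi$. If $\xi(s)$ is the orbit of $V_1$ through $\xi$, then $-R\xi(-s)$ is an orbit with the same initial value. Hence the corresponding curve $\tilde\gamma\in\Iso(\gamma)$ satisfies $\tilde T(-s)=-R\tilde T(s)$. With $\tilde\gamma(0)=0$ this means $\tilde\gamma(-s)=R\tilde\gamma(s)$.
\end{proof}

Torus knots and their iterated cables are strongly invertible, so they require a different argument. We recall the Darboux transformation, also known as the bicycle correspondence; see \cite{BLPT}, where the transforms of multiply covered circles used below also appear. For $\kappa\in\C\setminus\R$ let $u:\R\to\mathbb S^2$ solve
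\begin{equation}\label{eq:riccati}
u'=\re\kappa\;u\times T-\im\kappa\,\big(T-\langle T,u\rangle u\big),
\end{equation}
and put
\begin{equation}\label{eq:darboux}
\tilde\gamma=\gamma+\frac{2\im\kappa}{|\kappa|^2}\,u,\qquad Y=\frac{\re\kappa-\im\kappa\;u}{|\kappa|^2}.
\end{equation}
Equation~\eqref{eq:riccati} says that $\tilde T=T-2Y'=Y^{-1}TY$. So $\tilde\gamma$ has unit speed, and its frame $\tilde F$ satisfies
\begin{equation}\label{eq:gauge}
(1-\lambda Y(0))\,\tilde F(s,\lambda)=F(s,\lambda)\,(1-\lambda Y(s)).
\end{equation}
If $u$ has period $2\pi$, it follows that $\tilde\gamma\in\Iso(\gamma)$. We identify $u\in\mathbb S^2$ with its $(-i)$-eigenline in $\C^2$, which is the image of $1-\kappa Y$. Then \eqref{eq:gauge} shows that $u(s)=F(s,\kappa)^{-1}u(0)$. In particular $u$ has period $2\pi$ exactly when $u(0)$ is an eigenline of $M(0,\kappa)$.

A curve in $\Cm$ is \emph{multiply covered} if it has period $2\pi/\ell$ for some integer $\ell\ge2$. We denote its monodromy over this shorter period, based at $s=0$, by $M_0=\Delta_0+m_0$.

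\begin{lemma}\label{le:persist}
Let $\gamma_0$ have period $2\pi/\ell$, and suppose that its monodromy $M(0,\kappa)$ is $\pm1$ for a non-real $\kappa$. Let $u_\phi$ be a continuous family of solutions of \eqref{eq:riccati}, parameterised by a compact interval, none of which has period $2\pi/\ell$. Then for $\gamma$ near $\gamma_0$ there is a continuous family of curves in $\Iso(\gamma)$ which, as $\gamma\to\gamma_0$, converges uniformly in $\phi$ to the transforms of $\gamma_0$ by $u_\phi$.
\end{lemma}
\begin{proof}
Let $v_\phi\in\C^2$ depend continuously on $\phi$ and span $u_\phi(0)$. For any curve consider the entire function $f_\phi(\lambda)=\det(m(0,\lambda)v_\phi,v_\phi)$. For $\gamma_0$ we have $M=M_0^\ell$, so $m=\chi m_0$ with an entire function $\chi\not\equiv0$. By assumption $\det(m_0(\kappa)v_\phi,v_\phi)\ne0$ and $\chi(\kappa)=0$. Hence on a small closed disc about $\kappa$, independent of $\phi$, the only root of $f_\phi$ is $\kappa$. By Rouch\'e's Theorem the functions $f_\phi$ of a nearby curve $\gamma$ have a constant positive number of roots in this disc, and these tend to $\kappa$ as $\gamma\to\gamma_0$. Over an interval we may choose one root $\kappa_\phi$ continuously. The transforms of $\gamma$ with parameter $\kappa_\phi$ and initial value $u_\phi(0)$ form the required family.
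\end{proof}

\begin{theorem}\label{th:cables}
Every multiply covered curve $\gamma_0\in\Cm$ has a neighbourhood $\Um$ which contains no stably embedded non-trivial knot. More precisely:
\begin{enumerate}
\item[(i)] If $\gamma_0$ covers a circle, then an open dense subset of $\Um$ consists of curves which are embedded unknots at some positive time.
\item[(ii)] Otherwise an open dense subset of $\Um$ consists of curves which cross themselves transversally at some positive time.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\gamma_0(s)=\ell^{-1}(\cos\ell s,\sin\ell s,0)$, and take $\kappa=iK$ with $K=\sqrt{\ell^2-1}$. For $u=(\cos(\ell s+\vartheta),\sin(\ell s+\vartheta),0)$, equation \eqref{eq:riccati} becomes
\[\vartheta'=-(\ell+K\cos\vartheta).\]
Thus $\vartheta'<0$, and $\vartheta$ decreases by $2\pi$ on each interval of length $2\pi/\sqrt{\ell^2-K^2}=2\pi$. All these solutions have period $2\pi$, so $M(0,\kappa)=\pm1$, and none of them has period $2\pi/\ell$. The transform satisfies
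\[|\tilde\gamma_0|^2=\frac1{\ell^2}+\frac4{K^2}+\frac4{\ell K}\cos\vartheta.\]
This function is positive and has exactly two critical points, both non-degenerate. Let $\mathcal O\subset\Cm$ be the open $G$-invariant set of curves whose distance from some point has these properties. The embedded curves are dense in $\mathcal O$. They have bridge number one with respect to a family of concentric spheres, so they are unknotted.

By Lemma~\ref{le:persist}, $\Iso(\gamma)$ meets $\mathcal O$ for all $\gamma$ in a neighbourhood $\Um$ of $\gamma_0$. If $\gamma\in\Um$ is non-resonant, then $\Phi_t\gamma\in\mathcal O$ for some $t>0$. Since $\Phi_t$ is a homeomorphism, there are curves arbitrarily close to $\gamma$ which it maps to embedded unknots. This proves density, and openness is clear.

(ii) By Corollary~\ref{co:dichotomy} it suffices to show that every curve near $\gamma_0$ is isospectral to a curve with a double point. The entire function $f=\Delta_0-\cos(\pi/\ell)$ has order one, and by \eqref{eq:asymptotics} it has infinitely many roots $\lambda_j$. Hadamard's factorisation and \eqref{eq:area} give $\sum\lambda_j^{-2}=-(\log f)''(0)=0$. So $f$ has a non-real root $\kappa$. The eigenvalues of $M_0(\kappa)$ are $e^{\pm\pi i/\ell}$, and hence $M(0,\kappa)=-1$. The period map of \eqref{eq:riccati} over $2\pi/\ell$ is an elliptic M\"obius transformation of order $\ell$. Its two fixed points give solutions $u_1,u_2$ of period $2\pi/\ell$.

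Suppose that both are everywhere orthogonal to $T$. Then \eqref{eq:riccati} gives $\langle u_j,T'\rangle=\im\kappa\ne0$ and $(u_1-u_2)'=\re\kappa\,(u_1-u_2)\times T$. So $u_1-u_2$ is a constant multiple of the binormal, and the torsion is constant. Then $u_1+u_2$ is a constant multiple of the principal normal, and the curvature is constant. This makes $\gamma_0$ a circle. We may therefore assume that $\langle T,u_1\rangle\not\equiv0$.

A solution $\delta u$ of the linearisation of \eqref{eq:riccati} at $u_1$ satisfies $(\log|\delta u|)'=\im\kappa\,\langle T,u_1\rangle$. Since the period map is elliptic, $\langle T,u_1\rangle$ has mean zero. Choose an interval $[s_-,s_+]$ on which $|\langle T,u_1\rangle|<1$ and at whose ends $\langle T,u_1\rangle$ has opposite signs.

Let $z$ be a M\"obius coordinate on $\mathbb S^2$ centred at $u_1(0)$ in which the period map is $z\mapsto\zeta z$, where $\zeta\ne1$. Let $\Gamma(s,z)$ be the transform \eqref{eq:darboux} of $\gamma_0$ with initial value $z$. Then $\Gamma(s+2\pi/\ell,z)=\Gamma(s,\zeta z)$. The derivative $J_s$ of $\Gamma(s,\cdot)$ at $z=0$ is a real linear isomorphism from $\C$ onto $u_1(s)^\perp$. The unit vector $\tilde T=\partial_s\Gamma(s,0)$ satisfies $\langle\tilde T,u_1\rangle=\langle T,u_1\rangle$. As $\epsilon\to0$, the maps
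\[E_\epsilon(s,\rho,\phi)=\epsilon^{-1}\Big(\Gamma\big(s+\tfrac{2\pi}\ell+\epsilon\rho,\epsilon e^{i\phi}\big)-\Gamma\big(s,\epsilon e^{i\phi}\big)\Big)\]
converge uniformly on compact sets to
\[E_0(s,\rho,\phi)=\rho\,\tilde T(s)+J_s\big((\zeta-1)e^{i\phi}\big).\]
For each $s\in[s_-,s_+]$, the component of $E_0$ orthogonal to $u_1(s)$ has a non-degenerate zero $(\rho(s),\phi(s))$ with $\rho(s)>0$, which we choose continuously in $s$. The component along $u_1(s)$ is $\rho\langle T,u_1\rangle$, and it has opposite signs at $s_-$ and $s_+$. So $E_0$ has Brouwer degree $\pm1$ on a thin closed tube around the graph of $(\rho(s),\phi(s))$.

Fix $\epsilon>0$ so small that $E_\epsilon$ has the same degree. We apply Lemma~\ref{le:persist} to the initial values $z=\epsilon e^{i\phi}$. For $\gamma$ near $\gamma_0$ it gives a family of curves in $\Iso(\gamma)$ for which the analogous map is uniformly close to $E_\epsilon$ on the tube. This map has a zero, which is a double point of a curve in $\Iso(\gamma)$.
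\end{proof}

The cable knots of Calini and Ivey \cite{CI07} converge to a multiply covered circle as their amplitudes tend to zero, and each of them keeps its knot type for all time. Theorem~\ref{th:cables}(i) shows that for small amplitudes there are arbitrarily small smooth perturbations of them which evolve into unknots. It remains open whether $\Sm$ contains any non-trivial knot. By Corollary~\ref{co:dichotomy}, a negative answer is equivalent to the statement that a generic knotted vortex filament of any type crosses itself.

\end{document}
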